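\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\scrH}{\mathscr{H}}
\DeclareMathOperator{\Prob}{Prob}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title[A Short Proof of Concentration for Broadcast Models]{A Short Proof of Concentration for Broadcast Models on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C. Shriver \cite{shriver} extended Marton's concentration inequality from contracting Markov chains to broadcast models on finite trees. We give a short proof of his theorem, with the same constant and in the same generality. A telescoping identity splits the Hamming distance into one signed term per vertex, in such a way that averaging over a leaf deletes the term of that leaf and changes no other. The theorem then follows from Hoeffding's lemma just as it does for independent variables.
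\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

Throughout, $(\scrH,d)$ is a Polish metric space with $d \leq 1$. For a set $V$ with $n$ elements, distances in $\scrH^V$ are measured by $d(x,y) \coloneqq \frac1n \sum_{v \in V} d(x_v,y_v)$. Two Borel probability measures $\mu,\nu$ on $\scrH$ or on $\scrH^V$ have transportation distance and relative entropy
\[ \bar d(\mu,\nu) \coloneqq \inf_\gamma \int d(x,y)\, d\gamma(x,y), \qquad D(\mu\|\nu) \coloneqq \int \log \frac{d\mu}{d\nu}\, d\mu . \]
Here $\gamma$ ranges over the couplings of $\mu$ and $\nu$, and $D(\mu\|\nu) = \infty$ unless $\mu \ll \nu$.

Under a product measure, Lipschitz functions on $\scrH^V$ have Gaussian tails by McDiarmid's inequality \cite{mcdiarmid}. Marton \cite{marton} obtained concentration for contracting Markov chains by bounding $\bar d$ in terms of $D$, and Bobkov and G\"otze \cite{bg} showed that such bounds are dual to bounds on exponential moments. Shriver \cite{shriver} treated broadcast models, in which the state at each vertex of a rooted tree is drawn from a kernel that depends on the state at its parent. Our purpose is to give a simpler proof of his main theorem. The terms in it are defined in Section \ref{sec:defs}.

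\begin{thm}[Theorem 1 of \cite{shriver}]
\label{thm:main}
Suppose that $\nu \in \Prob(\scrH^V)$ is a Markov measure with $b$-Lipschitz kernels, indexed by a rooted tree $T = (V,E)$ on $n$ vertices. Then
\begin{equation}
\label{eq:moment}
\int e^{n\lambda f}\, d\nu \leq e^{\lambda^2\Delta^2/8}
\end{equation}
whenever $\lambda \in \RR$ and $f \colon \scrH^V \to \RR$ is $1$-Lipschitz with $\int f\, d\nu = 0$. Equivalently, every $\mu \in \Prob(\scrH^V)$ satisfies
\begin{equation}
\label{eq:transport}
\bar d(\mu,\nu) \leq \frac{\Delta}{n} \sqrt{\frac12 D(\mu\|\nu)} .
\end{equation}
\end{thm}

The independent case is easy because averaging a function over one coordinate preserves its Lipschitz bounds in the others. For dependent coordinates this fails. Most of the effort in earlier arguments goes into repairing the failure, either by following the growth of the Lipschitz constants or by coupling two copies of the process.

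We instead write the Lipschitz condition in a form that averaging does preserve. Charge each vertex for the distance between two configurations at that vertex, \emph{minus} $b$ times the distance at its parent. The Hamming distance is a positive combination of these charges, and $\Delta/n$ is the Euclidean norm of the coefficients. The hypothesis on the kernels says exactly that the charge at a leaf can be transported at cost at most zero. So the leaves can be removed one by one, with nothing to update.

The same proof applies to any marginal of $\nu$, including the marginal on the leaves, which \cite[Section 1.1.2]{shriver} proposes for further study.

\begin{cor}
\label{cor:marginal}
For nonempty $S \subseteq V$, the marginal of $\nu$ on $\scrH^S$ satisfies \eqref{eq:moment} and \eqref{eq:transport} with $\abs{S}$ in place of $n$ and the constant $\Delta_S$ of Section \ref{subsec:marginal} in place of $\Delta$.
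\end{cor}

\subsection{Overview}
Section \ref{sec:defs} gives the definitions and the telescoping identity, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. The bound \eqref{eq:moment} is proved from scratch. The one result we quote is Kantorovich--Rubinstein duality, which serves only to pass from \eqref{eq:moment} to \eqref{eq:transport}. Section \ref{sec:more} records some by-products, and Section \ref{sec:comparison} compares the proof with earlier ones and says what it takes from them.

\section{Definitions and Lemmas}
\label{sec:defs}

\subsection{Trees and Markov measures}
The finite tree $T$ has root $\rho$. We write $\abs{v}$ for the depth of a vertex $v$, and $\pi(v)$ for its parent if $v \neq \rho$. The relation $v \leq w$ means that $w$ is $v$ or a descendant of $v$.

A \emph{Markov measure} indexed by $T$ has the form
\[ \nu(dx) = \nu_\rho(dx_\rho) \prod_{v \neq \rho} q_v(dx_v \mid x_{\pi(v)}), \]
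where $\nu_\rho \in \Prob(\scrH)$ and the $q_v$ are probability kernels on $\scrH$. By Fubini's theorem the coordinates may be sampled in any order that puts parents before children, so any given leaf may be sampled last. For $b \geq 0$, the kernels are \emph{$b$-Lipschitz} if
\begin{equation}
\label{eq:kernel}
\bar d\big(q_v(\cdot \mid s),\, q_v(\cdot \mid t)\big) \leq b\, d(s,t) \quad \text{for all } v \neq \rho \text{ and } s,t \in \scrH .
\end{equation}

\subsection{A telescoping identity}
The descendant generating function of \cite{shriver} and the constant in Theorem \ref{thm:main} are (with $0^0 = 1$)
\[ \delta(v) \coloneqq \sum_{w \geq v} b^{\abs{w}-\abs{v}}, \qquad \Delta \coloneqq \Big( \sum_{v \in V} \delta(v)^2 \Big)^{1/2} . \]
For $x,y \in \scrH^V$ define the \emph{charges}
\[ c_\rho(x,y) \coloneqq d(x_\rho,y_\rho), \qquad c_v(x,y) \coloneqq d(x_v,y_v) - b\, d(x_{\pi(v)},y_{\pi(v)}) \quad (v \neq \rho). \]
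They may be negative. Along the path from the root to a vertex $w$ they telescope:
\begin{equation}
\label{eq:path}
d(x_w,y_w) = \sum_{v \leq w} b^{\abs{w}-\abs{v}}\, c_v(x,y) .
\end{equation}
Summing over $w$ gives
\begin{equation}
\label{eq:identity}
n\, d(x,y) = \sum_{v \in V} \delta(v)\, c_v(x,y) .
\end{equation}

\subsection{Hoeffding's lemma}
We include the standard proof of the following lemma from \cite{hoeffding}.

\begin{lem}
\label{lem:hoeffding}
If $p$ is a probability measure and $g$ is a measurable function with values in an interval of length $a$, then $\int e^g\, dp \leq \exp\big( \int g\, dp + a^2/8 \big)$.
\end{lem}

\begin{proof}
The function $\psi(\theta) = \log \int e^{\theta g}\, dp$ has $\psi(0) = 0$ and $\psi'(0) = \int g\, dp$. Its second derivative is the variance of $g$ under the probability measure $e^{\theta g - \psi(\theta)} p$. This is at most $a^2/4$, since $g$ stays within $a/2$ of a constant. Taylor's formula for $\psi(1)$ gives the claim.
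\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{The exponential moment bound}
By \eqref{eq:identity}, the bound \eqref{eq:moment} is the case $F = n\lambda f$, $a_v = \abs{\lambda}\delta(v)$ of the next proposition.

\begin{prop}
\label{prop:main}
Let $\nu$ be as in Theorem \ref{thm:main} and let $a_v \geq 0$ for $v \in V$. If $F \colon \scrH^V \to \RR$ satisfies
\begin{equation}
\label{eq:hyp}
F(x) - F(y) \leq \sum_{v \in V} a_v\, c_v(x,y) \quad \text{for all } x,y \in \scrH^V, \tag{$*$}
\end{equation}
then $\int e^F d\nu \leq \exp\big( \int F\, d\nu + \frac18 \sum_{v \in V} a_v^2 \big)$.
\end{prop}

The integrals exist: since $c_v(x,y) \leq d(x_v,y_v)$, a function satisfying \eqref{eq:hyp} is Lipschitz and bounded.

\begin{proof}
We use induction on $\abs{V}$. For one vertex the statement is Lemma \ref{lem:hoeffding}. Otherwise choose a leaf $u \neq \rho$. Write points of $\scrH^V$ as $(x,s)$, where $s$ is the coordinate at $u$, and put $p_x = q_u(\cdot \mid x_{\pi(u)})$. Then $\nu(dx,ds) = \nu'(dx)\, p_x(ds)$, where $\nu'$ is the Markov measure on the tree $T - u$ with the remaining kernels. Let $G(x) = \int F(x,s)\, p_x(ds)$. The hypothesis reads
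\begin{equation}
\label{eq:split}
F(x,s) - F(y,t) \leq \sum_{v \neq u} a_v\, c_v(x,y) + a_u \big[ d(s,t) - b\, d(x_{\pi(u)},y_{\pi(u)}) \big] .
\end{equation}

Fix $x$ and $y$, integrate \eqref{eq:split} in $(s,t)$ against a coupling of $p_x$ and $p_y$, and take the infimum over couplings. The left side becomes $G(x) - G(y)$, and the bracket becomes nonpositive by \eqref{eq:kernel}. Thus $G$ satisfies \eqref{eq:hyp} on $T-u$, with the same coefficients.

Next put $y = x$ in \eqref{eq:split}. What remains is $F(x,s) - F(x,t) \leq a_u\, d(s,t) \leq a_u$, so Lemma \ref{lem:hoeffding} applies to $F(x,\cdot)$ and $p_x$. Using the lemma and then the inductive hypothesis, we get
\[ \int e^F d\nu \leq e^{a_u^2/8} \int e^G d\nu' \leq \exp\Big( \int G\, d\nu' + \frac18 \sum_{v \in V} a_v^2 \Big), \]
and $\int G\, d\nu' = \int F\, d\nu$.
\end{proof}

\subsection{The equivalent transportation inequality}
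\label{subsec:dual}
For completeness we recall the argument of Bobkov and G\"otze \cite{bg}, in which the tree plays no part. The Kantorovich--Rubinstein theorem \cite[Theorem 11.8.2]{dudley} states that, on a bounded separable metric space, $\bar d(\mu,\nu)$ is the supremum of $\int f\, d\mu$ over all $1$-Lipschitz $f$ with $\int f\, d\nu = 0$. Fix such an $f$, and write $m = n\int f\, d\mu$ and $D = D(\mu\|\nu)$.

Assume \eqref{eq:moment}. We may suppose that $D < \infty$; let $h = d\mu/d\nu$. By Jensen's inequality,
\[ \lambda m - D = \int \log \frac{e^{n\lambda f}}{h}\, d\mu \leq \log \int e^{n\lambda f}\, d\nu \leq \frac{\lambda^2\Delta^2}{8} . \]
The choice $\lambda = 4m/\Delta^2$ gives $m^2 \leq \Delta^2 D/2$, and the supremum over $f$ gives \eqref{eq:transport}. Conversely, \eqref{eq:transport} applied to the probability measure $\mu$ proportional to $e^{n\lambda f}\nu$ gives
\[ \log \int e^{n\lambda f}\, d\nu = \lambda m - D \leq \abs{\lambda}\Delta\sqrt{D/2} - D \leq \frac{\lambda^2\Delta^2}{8} . \]
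Theorem \ref{thm:main} is proved. \qed

\section{Further Consequences of the Proof}
\label{sec:more}

\subsection{Corollary \ref{cor:marginal}}
\label{subsec:marginal}
Set
\[ \delta_S(v) \coloneqq \sum_{w \in S,\ w \geq v} b^{\abs{w}-\abs{v}}, \qquad \Delta_S \coloneqq \Big( \sum_{v \in V} \delta_S(v)^2 \Big)^{1/2}, \]
and let $f$ be $1$-Lipschitz on $\scrH^S$ with mean zero. Summing \eqref{eq:path} over $w \in S$ shows that $F = \abs{S}\lambda f$, viewed as a function on $\scrH^V$, satisfies \eqref{eq:hyp} with $a_v = \abs{\lambda}\delta_S(v)$. Now apply Proposition \ref{prop:main}, followed by the argument of Section \ref{subsec:dual} on $\scrH^S$. \qed

For the leaves of the $k$-ary tree of depth $r$ one finds $\Delta_S^2 = \abs{S} \sum_{j=0}^r (kb^2)^j$, which is $O(\abs{S})$ as $r \to \infty$ when $kb^2 < 1$.

\subsection{Bayesian networks}
This is the other extension proposed in \cite[Section 1.1.2]{shriver}. Replace $T$ by a finite directed acyclic graph, and let each kernel $q_v(\cdot \mid x)$ depend on the coordinates of $x$ at the parents of $v$. Suppose that
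\[ \bar d\big(q_v(\cdot \mid x),\, q_v(\cdot \mid y)\big) \leq \sum_w B_{wv}\, d(x_w,y_w), \]
where $B_{wv} \geq 0$ vanishes unless $w$ is a parent of $v$. Define
\[ c_v(x,y) = d(x_v,y_v) - \sum_w B_{wv}\, d(x_w,y_w), \qquad \delta = \sum_{j=0}^{n-1} B^j \mathbf{1} . \]
Since $B^n = 0$ we have $\delta - B\delta = \mathbf{1}$, which gives \eqref{eq:identity}. The proof of Proposition \ref{prop:main} goes through with $u$ any childless vertex and the new $c_u$ as the bracket in \eqref{eq:split}. Hence \eqref{eq:moment} and \eqref{eq:transport} hold with $\Delta^2 = \sum_v \delta(v)^2$.

\subsection{A linear model and the constant $\Delta$}
The following example explains the charges. Let $b<1$, let $(\xi_v)_{v \in V}$ be independent and uniform on $\{0,1\}$, and put $X_\rho = \xi_\rho$ and $X_v = bX_{\pi(v)} + \xi_v$. Telescoping gives $\sum_v X_v = \sum_v \delta(v)\xi_v$, a sum of independent terms with variance $\Delta^2/4$. Identity \eqref{eq:identity} is this computation carried out on distances instead of states, where it needs no linear structure.

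The state space here is $[0,1/(1-b)]$, so the example lies outside Theorem \ref{thm:main} when $b>0$. However, Lemma \ref{lem:hoeffding} need only be applied on the supports of $\nu_\rho$ and of the measures $q_v(\cdot \mid s)$. Our proof therefore works for any bounded $\scrH$ provided these supports have diameter at most $1$. That larger class contains the example, and comparing the terms of order $\lambda^2$ in \eqref{eq:moment} shows that $\Delta$ is the best constant for the class, on every tree.

\section{Comparison with related work}
\label{sec:comparison}

Theorem \ref{thm:main} and the constant $\Delta$ are due to Shriver. Averaging over one coordinate at a time and applying Hoeffding's lemma is the classical bounded differences method \cite{hoeffding,mcdiarmid}. What we add is the use of \eqref{eq:identity} to put the Lipschitz condition in the invariant form \eqref{eq:hyp}, a step we have not seen in earlier work. The earlier arguments handle the dependence in one of two ways.

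The first is to follow Lipschitz constants backwards through the process. The proof in \cite{shriver}, which is the closest to ours, removes a whole level of the tree at each step. Besides Hoeffding's lemma, its exponential moment bound uses
\begin{enumerate}
\item weighted Hamming metrics that change from level to level, and a recurrence for $\delta$ to identify the new weights;
\item a formula for the weighted transportation distance between product measures, combined with Kantorovich--Rubinstein duality to estimate the averaged function;
\item a weighted McDiarmid inequality, proved by a second induction.
\end{enumerate}
None of these is needed in Proposition \ref{prop:main}, whose inductive step consists of reading the single inequality \eqref{eq:split} twice.

Backward inductions on Lipschitz constants are also used for iterated random functions in \cite{df,ddf}, and single-site estimates of this kind are familiar from Dobrushin's uniqueness theory \cite{follmer}. Blower and Bolley \cite[Theorems 1.1 and 3.1]{bb} already have the constant $\Delta$ for a path, and remark that their bound can also be reached by induction on the dimension. Our proof is related to this approach by a triangular change of variables. Condition \eqref{eq:hyp} assigns to $v$ the Lipschitz constant $a_v - b\sum_{\pi(w) = v} a_w$. These constants change as leaves are removed, whereas the $a_v$ do not, and the $a_v$ are the quantities that appear in the conclusion.

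The second way is to couple two entire processes step by step, as in \cite{marton,dgw,bb}. For \eqref{eq:transport} on a Polish space this calls for a disintegration of $\mu$, the chain rule for relative entropy, Pinsker's inequality, and a measurable choice of couplings. One then solves a recursive inequality for the expected distances. The expressions bounded in that recursion are the expectations of our charges.

Coupling can also be combined with martingales. Kontorovich and Raginsky \cite[Theorem 4.2]{kr} reduce concentration to bounds on the oscillations of conditional expectations, which must then be supplied for the model at hand. For finite alphabets with the discrete metric, Li \cite[Theorem 3.1]{li} obtains such bounds by coupling the two futures that follow a change in one coordinate, deriving a system of inequalities for the disagreement probabilities, and inverting it. In that setting his theorem already gives the tail bounds that correspond to Theorem \ref{thm:main}, to Corollary \ref{cor:marginal} and to the extension to Bayesian networks.

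In our proof the inversion is the pointwise identity \eqref{eq:path}, which comes before any probability. We never couple two processes. The only couplings are those in the hypothesis \eqref{eq:kernel}, and they are used for one fixed pair $x,y$ at a time, so no measurable selection is required.

\begin{thebibliography}{99}

\bibitem{bb}
G. Blower and F. Bolley.
\newblock Concentration of measure on product spaces with applications to Markov processes.
\newblock arXiv:math/0505536, 2005.

\bibitem{bg}
S.~G. Bobkov and F. G\"otze.
\newblock Exponential integrability and transportation cost related to logarithmic Sobolev inequalities.
\newblock {\em Journal of Functional Analysis}, 163(1):1--28, 1999.

\bibitem{ddf}
J. Dedecker, P. Doukhan, and X. Fan.
\newblock Deviation inequalities for separately Lipschitz functionals of composition of random functions.
\newblock arXiv:1907.01758, 2019.

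\bibitem{df}
J. Dedecker and X. Fan.
\newblock McDiarmid's martingale for a class of iterated random functions.
\newblock arXiv:1402.4105, 2014.

\bibitem{dgw}
H. Djellout, A. Guillin, and L. Wu.
\newblock Transportation cost-information inequalities and applications to random dynamical systems and diffusions.
\newblock {\em The Annals of Probability}, 32(3B):2702--2732, 2004.

\bibitem{dudley}
R.~M. Dudley.
\newblock {\em Real Analysis and Probability}.
\newblock Cambridge University Press, Cambridge, 2004.

\bibitem{follmer}
H. F\"ollmer.
\newblock A covariance estimate for Gibbs measures.
\newblock {\em Journal of Functional Analysis}, 46(3):387--395, 1982.

\bibitem{hoeffding}
W. Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{kr}
A. Kontorovich and M. Raginsky.
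\newblock Concentration of measure without independence: a unified approach via the martingale method.
\newblock arXiv:1602.00721, 2016.

\bibitem{li}
P.-S. Li.
\newblock Matrix-decoupled concentration for autoregressive sequences: dimension-free guarantees for sparse long-context rewards.
\newblock arXiv:2605.06017, 2026.

\bibitem{marton}
K. Marton.
\newblock Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration.
\newblock {\em The Annals of Probability}, 24(2):857--866, 1996.

\bibitem{mcdiarmid}
C. McDiarmid.
\newblock Concentration.
\newblock In {\em Probabilistic Methods for Algorithmic Discrete Mathematics}, pages 195--248. Springer, Berlin, 1998.

\bibitem{shriver}
C. Shriver.
\newblock Concentration of broadcast models on trees.
\newblock arXiv:1908.08121, 2019.

\end{thebibliography}

\end{document}
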